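\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathbb W}
\newcommand{\sO}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\TCH}{TCH}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Tz}{Tz}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Nm}{N}

\begin{document}
\title{de Rham-Witt forms via algebraic cycles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krishna and Park proved that the Milnor range additive higher Chow groups of a regular semi-local ring, essentially of finite type over a field, are its big de Rham-Witt forms. We give a short proof over every base field. A single pencil of divisors on a relative curve reduces the theorem to the case of fields. The same pencil shows that all additive higher Chow groups of such a ring inject into those of its total ring of quotients.
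\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Bloch and Esnault \cite{BE} described the differential forms of a field by $0$-cycles with modulus. R\"ulling \cite{R} showed that higher moduli give the big de Rham-Witt complex of Hesselholt and Madsen \cite{HM}. Krishna and Park \cite{KP} extended this to regular semi-local rings, and deduced a description of crystalline cohomology by algebraic cycles.

Their proof, the only one we know, has three substantial parts. First, a Witt-complex structure is built on the additive higher Chow groups of a smooth affine scheme. This occupies the papers \cite{KP1} and \cite{KP2} and uses the moving lemma of Kai \cite{Kai}. Second, every class is represented by a cycle which is finite over the base and has smooth successive projections. This `sfs-moving lemma' is the subject of the long paper \cite{KP3}. Third, such cycles are shown to come from forms by a double induction on `traceability'. Finite base fields need a further argument. The proof given here uses none of these steps.

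\subsection{The main result}
We prove \cite[Theorem~1.1]{KP} in its full generality.

\begin{thm}[Krishna-Park]\label{thm:main}
Let $R$ be a regular semi-local algebra, essentially of finite type over an arbitrary field $k$. For all $m,n\ge1$ there is an isomorphism
\[
\tau^R\colon \W_m\Omega^{n-1}_R\xrightarrow{\ \simeq\ }\TCH^n(R,n;m),
\]
natural in $R$. These isomorphisms respect the Witt-complex operations, so that the groups on the right form the universal restricted Witt-complex over $R$.
\end{thm}

\subsection{An application}
The method also gives the following statement, valid in all degrees.

\begin{thm}\label{thm:inj}
Let $R$ be as above, with total ring of quotients $K$. Then the restriction $\TCH^q(R,n;m)\to\TCH^q(K,n;m)$ is injective for all $m,n,q\ge1$.
\end{thm}

In \cite[\S7.2]{KP} the case $q=n$ is deduced from Theorem~\ref{thm:main}. We prove Theorem~\ref{thm:inj} first and use it to construct $\tau^R$.

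\subsection{Outline of proofs}
Let $S=\Spec R$ be connected. A class on $S$ comes from a cycle $\alpha$ on a smooth affine variety $X$ over the prime field. For every small dense open $U\subset X$ we find finite \'etale maps $\pi_i\colon S_i\to S$ and maps $g_i\colon S_i\to U$ with
\begin{equation}\label{eq:intro}
\alpha|_S=\pi_{1*}g_1^*\alpha-\pi_{0*}g_0^*\alpha .
\end{equation}
The schemes $S\sqcup S_0$ and $S_1$ are two members of a pencil on an affine curve over $S$. At infinity on this curve, $\alpha$ violates the modulus condition by a bounded amount. We choose a pencil whose members agree to high order at infinity, and this makes up the loss.

If $\alpha$ vanishes generically, it vanishes on some $U$, and \eqref{eq:intro} gives Theorem~\ref{thm:inj}. So both sides of Theorem~\ref{thm:main} are subgroups of $\W_m\Omega^{n-1}_K\simeq\TCH^n(K,n;m)$. The forms lie among the cycles, because their generators are given by explicit equations. The cycles lie among the forms by \eqref{eq:intro} again, because $\alpha$ comes from a form on some $U$ and \'etale push-forward is computed by the projection formula.

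The relative curve goes back to Quillen \cite[\S7]{Qu}. Trading a section for finite \'etale multisections is the method of Ojanguren-Panin \cite{OP} and Zainoulline \cite{Za}, who follow Voevodsky. Kahn, Saito and Yamazaki \cite[Theorem~6]{KSY} showed that a modulus at infinity can replace homotopy invariance in injectivity theorems. What we add is that this method can be run directly on additive cycles, with no prior moving lemma, and that it proves all of Theorem~\ref{thm:main}. We use no theorem of \cite{OP}, \cite{Za} or \cite{KSY}.

Sections~\ref{sec:DRW} and \ref{sec:ACH} contain preliminaries. Lemmas~\ref{lem:approx}, \ref{lem:injW}, \ref{lem:gen} and \ref{lem:cont} there are routine and have counterparts in \cite{KP}; we include their proofs. We prove \eqref{eq:intro} and Theorem~\ref{thm:inj} in \S\ref{sec:pencil}, construct $\tau^R$ in \S\ref{sec:tau}, and finish in \S\ref{sec:proof}.

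Like \cite{KP}, we start from R\"ulling's theorem for fields. Characteristic $2$ is excluded in \cite{R} and was supplied by R\"ulling in the appendix to \cite{KP}. In order to use nothing from \cite{KP}, we derive the field case in every characteristic from published results on Milnor $K$-theory in \S\ref{sec:app}. A reader who accepts the field case can skip that section.

\section{The de Rham-Witt complex}\label{sec:DRW}

\subsection{Conventions}
Let $k_0$ be the prime field of $k$. Unmarked products are over $k_0$. Every ring is essentially of finite type over some field containing $k_0$, and every base scheme is affine. Both sides of our theorems respect finite products of rings, so we may assume that $R$ is a domain whenever this is convenient. Valuations are real-valued and may be trivial.

\subsection{Approximation by smooth algebras}
The following device is Quillen's \cite[\S7, proof of Theorem~5.11]{Qu}.

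\begin{lem}\label{lem:approx}
A regular semi-local domain $R$, essentially of finite type over $k$, is a filtered union of smooth $k_0$-algebras of finite type, with flat transition maps.
\end{lem}

\begin{proof}
Write $R$ as a localization of a domain $B\otimes_{k_1}k$, where $k_1\subset k$ is a finitely generated field and $B$ is of finite type over $k_1$. For a finitely generated field $k'$ between $k_1$ and $k$, let $R(k')$ be the localization of $B\otimes_{k_1}k'$ at the elements which are units in $R$. By prime avoidance, its maximal ideals are contracted from $R$. So $R(k')\to R$ is faithfully flat and $R(k')$ is regular. As $k_0$ is perfect, $R(k')$ is a localization of a smooth $k_0$-subalgebra, which can be chosen to contain any given finite subset. The maps $R(k')\to R(k'')$ are flat and flat loci are open. Hence these subalgebras, ordered by flat inclusion, form a filtered system with union $R$.
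\end{proof}

\subsection{Some properties of the de Rham-Witt complex}\label{sec:Wprop}
We identify $\W_m(A)$ with the group of polynomials in $1+tA[t]$ modulo $t^{m+1}$, so that $V_r[a]=1-at^r$. A \emph{restricted Witt-complex} over $A$ is a projective system $(E_m)$ of graded commutative differential graded rings with the following data. There are ring maps $F_r\colon E_{rm+r-1}\to E_m$, additive maps $V_r\colon E_m\to E_{rm+r-1}$, and ring maps $\W_m(A)\to E^0_m$ commuting with $F_r$ and $V_r$. All are compatible with restriction, and
\begin{gather*}
F_1=V_1=\mathrm{id},\quad F_rF_s=F_{rs},\quad V_rV_s=V_{rs},\quad F_rV_r=r,\quad F_rV_s=V_sF_r\ \text{ if }(r,s)=1,\\
V_r(F_r(x)y)=xV_r(y),\qquad F_rdV_r=d,\qquad F_rd[a]=[a]^{r-1}d[a].
\end{gather*}
These imply $V_rd=r\,dV_r$. The initial object is $(\W_m\Omega^\bullet_A)$; see \cite{HM}, \cite{He} and \cite[\S1]{R}. It commutes with filtered colimits, and $\W_m\Omega^\bullet_A$ is a quotient of $\Omega^\bullet_{\W_m(A)}$. We also write $V_r$ for the induced map from level $\lfloor m/r\rfloor$ to level $m$. If $A\to A'$ is \'etale, then by \cite[Theorem~C]{He}
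\begin{equation}\label{eq:etale}
\W_m(A')\otimes_{\W_m(A)}\W_m\Omega^n_A\xrightarrow{\ \simeq\ }\W_m\Omega^n_{A'}.
\end{equation}

\begin{lem}\label{lem:injW}
For $R$ as in Lemma~\ref{lem:approx}, with fraction field $K$, the map $\W_m\Omega^n_R\to\W_m\Omega^n_K$ is injective.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:approx} we may replace $R$ by a smooth $k_0$-domain $A$. We use the natural product decomposition of $\W_m\Omega^n_A$ from \cite[\S1.2]{HM}. In characteristic $0$ the factors are copies of the projective module $\Omega^n_A$. In characteristic $p$ they are $p$-typical groups $W_i\Omega^n_A$. These have finite filtrations, compatible with localization, whose graded pieces are projective $A$-modules \cite[I, Corollaire~3.9]{Il}.
\end{proof}

\begin{lem}\label{lem:gen}
The group $\W_m\Omega^n_A$ is generated by the forms
\begin{equation}\label{eq:gen}
V_r([a_0]\,d[a_1]\cdots d[a_n])\quad\text{and}\quad dV_r([a_0]\,d[a_1]\cdots d[a_{n-1}]),
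\end{equation}
where $1\le r\le m$ and $a_i\in A$. The second kind occurs only for $n\ge1$.
\end{lem}

\begin{proof}
The subgroups generated by these forms, for all $m$ and $n$, are stable under $d$ and all $V_s$. We use induction on $m$. It suffices to treat $\omega=w_0\,dw_1\cdots dw_n$ with $w_i=V_{r_i}[a_i]$. If all $r_i=1$, then $\omega$ is in the list. If $r_0>1$, then $\omega$ is in the image of $V_{r_0}$, and induction applies. Otherwise we may assume $r_1>1$. With $\eta=dw_2\cdots dw_n$ we have $\omega=d(w_1w_0\eta)-w_1\,dw_0\,\eta$. Both $w_1w_0\eta$ and $w_1\,dw_0\,\eta$ are in the image of $V_{r_1}$, so induction applies again.
\end{proof}

\section{The additive higher Chow groups}\label{sec:ACH}

\subsection{Definitions}
Let $\square=\PP^1\setminus\{1\}$, with coordinate $y$. It is the affine line with coordinate $z=1/(1-y)$, and the points $y=\infty,0$ are $z=0,1$. Put $B_n=\A^1\times\square^{n-1}$ and $\overline B_n=\A^1\times(\PP^1)^{n-1}$, with coordinates $(t,y_1,\dots,y_{n-1})$. A \emph{face} of $B_n$ is obtained by setting some of the $y_i$, possibly none, equal to $0$ or $\infty$.

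Let $Y=\Spec A$ be regular and let $Z\subset Y\times B_n$ be integral and closed of codimension $q$. It satisfies the \emph{modulus condition} if $(m+1)\{t=0\}\le\sum_i\{y_i=1\}$ on the normalization of its closure in $Y\times\overline B_n$. It is \emph{admissible} if in addition it meets $Y\times F$ properly for every face $F$. A \emph{chain} is an integral combination of admissible subschemes. Chains modulo degenerate chains form a complex $\Tz^q(A,\bullet;m)$, with $\partial=\sum_i(-1)^i(\partial_i^\infty-\partial_i^0)$. Its homology is $\TCH^q(A,n;m)$. None of this depends on the base field. We call a chain \emph{closed} if its boundary is degenerate.

\subsection{The modulus condition and valuations}
For a valued field $(L,\nu)$ and an $L$-point $P$ of $Y\times B_n$, put
\[
\mu(P)=(m+1)\nu(t)+\sum_i\min\{0,\nu(z_i)\}.
\]
Part (1) of the next lemma is a form of the usual containment lemma; see \cite[Lemma~2.1]{BS}. Part (2) is the bound at infinity.

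\begin{lem}\label{lem:val}
Let $Z\subset Y\times B_n$ be integral and closed.
\begin{enumerate}
\item $Z$ satisfies the modulus condition if and only if $\mu(P)\le0$ for all $(L,\nu)$ and all $P\in Z(L)$ with $\nu(A)\ge0$.
\item Suppose that it does, and that $A$ is finite over a subring $A_0[x]$. Then there is a constant $c\ge1$ such that
\[
\mu(P)\le c\cdot\max\{0,-\nu(x)\}
\]
for all $(L,\nu)$ and all $P\in Z(L)$ with $\nu(A_0)\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
For the `if' part of (1), the trivial valuation shows that $t\ne0$ on $Z$. Then use the valuations of the prime divisors on the normalization.

Assume now the modulus condition. For $I\subset\{1,\dots,n-1\}$, let $\Lambda_I$ be the polynomial ring over $k_0$ in $t$, the $z_i^{-1}$ with $i\in I$, and the $z_j$ with $j\notin I$. The charts $\Spec\Lambda_I$ cover $\overline B_n$. On a chart which meets $Z$, the modulus condition says that the rational function
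\[
\theta_I=t^{-m-1}\prod_{i\in I}z_i^{-1}
\]
on $Z$ is integral over $A\otimes\Lambda_I$. Taking $I=\emptyset$ shows that $t$ is a unit on $Z$.

Let $P\in Z(L)$. We may assume $\nu(t)\ge0$, since otherwise $\mu(P)<0$. Take $I=\{i:\nu(z_i)<0\}$. Then $\theta_I$ is regular at $P$, $\nu(\Lambda_I)\ge0$, and $\mu(P)=-\nu(\theta_I)$. Evaluating an integral equation of $\theta_I$ at $P$ proves (1). For (2), choose these finitely many equations with coefficients in $A_0[x]\otimes\Lambda_I$, and let $c\ge1$ bound the degrees in $x$ of their coefficients.
\end{proof}

\subsection{Some properties}\label{sec:ops}
Chains have pull-backs along flat maps and push-forwards along finite flat maps. Both preserve codimension, and both preserve the modulus condition by Lemma~\ref{lem:val}(1). Recall that proper intersection with a Cartier divisor commutes with these operations and with proper intersection with a second Cartier divisor \cite[\S\S2.3, 2.4, 20.1]{Fu}.

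Let $U$ be smooth and integral over $k_0$. Call a chain of codimension $q$ on $U$ \emph{equidimensional} if, for each component $Z$ and each face $F$, all fibers of $Z\cap(U\times F)\to U$ have codimension at least $q$ in $F$. By generic flatness, every chain becomes equidimensional on a dense open subset.

Equidimensional chains can be pulled back along any map $g\colon Y\to U$ with $Y$ regular, by the formula
\begin{equation}\label{eq:tor}
g^*Z=\sum_j(-1)^j\,[\Tor_j^{\sO_U}(\sO_Z,\sO_Y)].
\end{equation}
Here the brackets denote associated cycles of codimension $q$. This is the proper intersection of $Y\times Z$ with the graph of $g$ in the regular scheme $Y\times U\times B_n$, so it commutes with faces and degeneracies \cite[V.C]{Se}. It preserves the modulus condition by Lemma~\ref{lem:val}(1). It sends the cycle of a subscheme flat over $U$ to the cycle of its base change.

\begin{lem}\label{lem:cont}
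Let a regular ring $A$ be a filtered colimit of regular rings $A_i$ with flat transition maps. Then $\Tz^q(A,\bullet;m)=\varinjlim_i\Tz^q(A_i,\bullet;m)$.
\end{lem}

\begin{proof}
It suffices to prove this for the groups of chains. Distinct components of a chain have no common component after flat pull-back. So if a chain over $A_i$ vanishes over $A$, then its support becomes empty over $A$, hence over some $A_j$.

Let $Z$ be admissible over $A$. For large $i$, it is the base change of the closure $Z_i$ of its image over $A_i$, and the integral equations of the $\theta_I$ are defined over $A_i$. Then $Z_i$ satisfies the modulus condition. An improper component of its intersection with a face becomes empty over $A$, by flatness, hence over some $A_j$. So the pull-back of $Z_i$ to $A_j$ is a chain for large $j$.
\end{proof}

\section{A pencil on a relative curve}\label{sec:pencil}

In this section $R$ is a regular semi-local domain and $S=\Spec R$. We fix an integral smooth $k_0$-scheme $X=\Spec A$ of finite type, a flat map $s\colon S\to X$, and a dense affine open $U\subset X$.

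\begin{prop}\label{prop:key}
Let $\alpha$ be a closed chain of codimension $q$ on $X\times B_n$ which is equidimensional over $U$. Then there are finite \'etale maps $\pi_i\colon S_i\to S$ and maps $g_i\colon S_i\to U$, for $i=0,1$, such that
\[
s^*\alpha=\pi_{1*}g_1^*\alpha-\pi_{0*}g_0^*\alpha\quad\text{in }\TCH^q(R,n;m).
\]
\end{prop}

If $\dim X=0$, then $U=X$ and we take $S_1=S$, $S_0=\emptyset$. So assume that $e=\dim X\ge1$.

\subsection{The curve}
Let $\Sigma\subset X$ be the image of the set of closed points of $S$. We use a variant of Nagata's proof of Noether normalization.

\begin{lem}\label{lem:noether}
There are a finite flat map $\psi=(x_1,\dots,x_e)\colon X\to\A^e$ and a polynomial $\Phi\in k_0[x_1,\dots,x_e]$, monic in $x_e$, with the following properties. The open set $X_\Phi=\{\Phi\ne0\}$ lies in $U$, and $\psi$ is \'etale on $X_\Phi$ and at $\Sigma$.
\end{lem}

\begin{proof}
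We may replace the points of $\Sigma$ by closed specializations. By the Chinese remainder theorem, choose generators $x_1,\dots,x_j$ of $A$ whose first $e$ members form a regular system of parameters at each point of $\Sigma$. As $k_0$ is perfect, $dx_1,\dots,dx_e$ is a basis of $\Omega^1_X$ at these points.

Let $\Phi$ be any nonzero polynomial in $j$ variables. Choose a monic nonconstant polynomial $G$ over $k_0$ such that $G(x_j)$ vanishes on $\Sigma$, and an integer $M>\deg\Phi+1$. Replace $x_i$ by $x_i-G(x_j)^{M^i}$ for $1\le i<j$. This does not change the differentials at the points of $\Sigma$. In the new variables, distinct monomials of $\Phi$ have distinct degrees in $x_j$. So $\Phi$ becomes monic in $x_j$, up to a scalar.

As long as $j>e$, apply this to a relation among the $x_i$ and discard $x_j$. We arrive at a finite map $\psi\colon X\to\A^e$ which is \'etale at $\Sigma$. It is flat because both schemes are regular of dimension $e$. Finally, apply the substitution with $j=e$ to a nonzero $\Phi$ which vanishes on the images of $X\setminus U$ and of the locus where $\psi$ is not \'etale. This last substitution is an automorphism of $\A^e$.
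\end{proof}

Put $A_0=k_0[x_1,\dots,x_{e-1}]$, $x=x_e$ and
\[
C=\Spec(R\otimes_{A_0}A).
\]
The projection $\pr\colon C\to X$ is flat, and $C$ is finite and flat over $\A^1_S=\Spec R[x]$. The map $s$ defines a section $\Delta\subset C$ of $C\to S$. Put
\[
\xi=x-s^*(x),\qquad Q=\xi\,\Phi\in R[x].
\]
The polynomial $Q$ is monic and vanishes on $\Delta$. The open set $C_Q=\{Q\ne0\}$ maps into $U$. The map $C\to\A^1_S$ is \'etale on $C_Q$ and along $\Delta$.

\subsection{The pencil}
Given $b_0,b_1\in\sO(C)$, $N\ge2$ and $\lambda\in k_0^\times$, we put
\[
u_i=b_i+\lambda Q^N,\qquad H=\{(1-z)u_0+zu_1=0\}\subset C\times\square .
\]
The fiber of $H$ over $z=i$ is the zero scheme $V(u_i)$.

\begin{lem}\label{lem:pencil}
Fix $b_0,b_1$ and $c\ge1$. The following hold for all large $N$ and all $\lambda$.
\begin{enumerate}
\item At a point of $H$ in a valued field, if $\nu(R)\ge0$ and $\nu(x)<0$, then $\nu(z)\le c\,\nu(x)$.
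\item $H$ is a relative Cartier divisor, finite and flat over $S\times\square$.
\end{enumerate}
\end{lem}

\begin{proof}
The $b_i$ are integral over $R[x]$. So there is a $c'\ge0$ with $\nu(b_i)\ge c'\nu(x)$ at all points as in (1). Also $\nu(Q)\le\nu(x)$, since $Q$ is monic and nonconstant. For $N\ge c+c'$ we get $\nu(u_0)\le N\nu(x)$. The equation of $H$ reads $z(b_0-b_1)=u_0$, so $\nu(z)\le(N-c')\nu(x)$. This proves (1).

By (1), a valuation which is nonnegative on $R[z]$ is nonnegative on $x$, hence on $\sO(H)$. So the affine map $H\to S\times\square$ is proper, and therefore finite. The fibers of the flat map $C\times\square\to S\times\square$ are Cohen-Macaulay curves. The equation of $H$ has finitely many zeros on each, so it is a nonzerodivisor on each. This gives (2).
\end{proof}

The use of $p$-th powers to force \'etaleness in the next proof is familiar; compare \cite{Ke}. Because of it, finite fields need no separate treatment.

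\begin{lem}\label{lem:ends}
One can choose $b_0,b_1$ so that, for arbitrarily large $N$ and suitable $\lambda$,
\[
V(u_0)=\Delta\sqcup S_0,\qquad V(u_1)=S_1,
\]
where $S_0$ and $S_1$ lie in $C_Q$ and are finite \'etale over $S$.
\end{lem}

\begin{proof}
The scheme $V(Q)\subset C$ is finite over $S$, so its set $\Xi$ of closed points is finite. Define $\epsilon\colon\Xi\to\{0,1\}$ to be $1$ exactly where $\xi$ vanishes. By the Chinese remainder theorem, there are $w_0,w_1\in\sO(C)$ with
\[
w_1=\epsilon\ \text{ on }\Xi,\qquad w_0=\epsilon\ \text{ on }\Xi\setminus\Delta,\qquad w_0|_\Delta=0 .
\]
Let $\ell=p$ in characteristic $p>0$, and $\ell=2$ in characteristic $0$. Put $b_i=\xi+w_i^\ell$, and let $N$ be a large multiple of $\ell$.

Along $\Delta$ we have $u_0=0$ and $du_0=dx$ in $\Omega^1_{C/S}$. So $V(u_0)\to S$ is unramified along the section $\Delta$, which is therefore open and closed in $V(u_0)$. This defines $S_0$. By the choice of the $w_i$, neither $S_0$ nor $S_1$ meets $\Xi$. Hence neither meets $V(Q)$. Both are finite and flat over $S$ by Lemma~\ref{lem:pencil}.

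In characteristic $p$, take $\lambda=1$. Then $du_i=dx$ generates $\Omega^1_{C_Q/S}$, so $S_i$ is \'etale over $S$. In characteristic $0$, let $\sigma$ be one of the finitely many closed points of $S$. Then $(S_i)_\sigma$ is the fiber over $\lambda$ of the function $-b_i/Q^N$ on the smooth curve $(C_Q)_\sigma$. By generic smoothness, it is \'etale for all but finitely many $\lambda\in\Q^\times$.
\end{proof}

\subsection{The homotopy}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Choose $c$ so that Lemma~\ref{lem:val}(2) holds for all components of $\alpha$ and of its faces. Then choose a pencil satisfying Lemmas~\ref{lem:pencil} and \ref{lem:ends}. Let $\pi_i\colon S_i\to S$ and $g_i\colon S_i\to U$ be the projections. Regard $z$ as the last cube coordinate, so that we have a finite flat map $\rho\colon H\times B_n\to S\times B_{n+1}$. For a component $Z$ of $\alpha$, put
\[
h(Z)=\rho_*\bigl(H\cdot(\pr^*Z\times\square)\bigr).
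\]
Define $h$ in the same way on the components of the faces of $\alpha$, and extend it linearly.

\textbf{Step 1: proper intersections.} Let $F$ be a face of $B_n$ and $Z_F=Z\cap(X\times F)$. The inverse image of $Z_F$ in $C\times F$ has pure codimension $q$, by flatness. Its inverse image in $V(u_i)\times F$ has codimension at least $q$. Indeed, this holds over $\Delta$ because $s$ is flat, and over $S_i$ because $Z$ is equidimensional over $U$. So $u_i$ vanishes on no component of $\pr^{-1}Z_F$. It follows that the equation of $H$ vanishes on no component of $\pr^{-1}Z_F\times\square$. Since $\rho$ preserves codimension, $h(Z)$ is defined and meets the faces $F\times\square$ and $F\times\{z=i\}$ properly.

\textbf{Step 2: the modulus condition.} Let $P'$ be a point of the support of $h(Z)$ in a valued field, with $\nu(R)\ge0$. After a finite extension of the valued field, it lifts to a point of $H\times B_n$ whose image $P$ in $X\times B_n$ lies on $Z$. We have $\nu(A_0)\ge0$ and
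\[
\mu(P')=\mu(P)+\min\{0,\nu(z)\}.
\]
If $\nu(x)\ge0$, then $\mu(P)\le0$. If $\nu(x)<0$, then $\mu(P)\le-c\,\nu(x)$ by the choice of $c$, while $\nu(z)\le c\,\nu(x)$ by Lemma~\ref{lem:pencil}. In both cases $\mu(P')\le0$. So $h(Z)$ is a chain, by Lemma~\ref{lem:val}(1).

\textbf{Step 3: the boundary.} All intersections involved are proper, so $h$ commutes with the faces and degeneracies in the old coordinates. For the same reason, the face $z=i$ of $h(\alpha)$ is the push-forward of $V(u_i)\cdot\pr^*\alpha$. The complex $\sO_C\xrightarrow{u_i}\sO_C$ is a resolution of $\sO_{V(u_i)}$ by flat $\sO_X$-modules. Hence $V(u_i)\cdot\pr^*\alpha$ is computed by the formula \eqref{eq:tor}. It equals $s^*\alpha$ over $\Delta$ and $g_i^*\alpha$ over $S_i$. Therefore
\[
\partial h(\alpha)=h(\partial\alpha)+(-1)^n\bigl(s^*\alpha+\pi_{0*}g_0^*\alpha-\pi_{1*}g_1^*\alpha\bigr).
\]
The chain $h(\partial\alpha)$ is degenerate because $\partial\alpha$ is. This proves the proposition.
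\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
We may assume that $R$ is a domain. By Lemmas~\ref{lem:approx} and \ref{lem:cont}, a class over $R$ is $s^*\alpha$ for a closed chain $\alpha$ on some $X$ as above. Suppose that it vanishes over $K$. The field $K$ is the filtered colimit of the rings $A[1/f]$, where $A$ runs through the algebras of Lemma~\ref{lem:approx} and $0\ne f\in A$. By Lemma~\ref{lem:cont}, we can therefore choose $X$ and $U$ so that $\alpha|_U=\partial\beta$ modulo degenerate chains. Shrink $U$ so that $\alpha$ and $\beta$ are equidimensional over it. In Proposition~\ref{prop:key} we then have $g_i^*\alpha=\partial g_i^*\beta$ modulo degenerate chains. Hence the class of $s^*\alpha$ is zero.
\end{proof}

\section{The de Rham-Witt-Chow homomorphism}\label{sec:tau}

From now on we write $T^n_m(A)=\TCH^{n+1}(A,n+1;m)$ for $n\ge0$.

\subsection{The case of fields}\label{sec:fields}
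For a field $K$, the group $T^n_m(K)$ consists of classes of $0$-cycles. These carry the following operations.
\begin{itemize}
\item The product is the external product followed by push-forward along $(t,y;t',y')\mapsto(tt',y,y')$.
\item The differential is push-forward along $(t,y)\mapsto(t,t^{-1},y)$, where points with $t=1$ are discarded.
\item The maps $F_r$ and $V_r$ are push-forward and pull-back along $t\mapsto t^r$.
\item Restriction is the identity on cycles, and $\W_m(K)\to T^0_m(K)$ sends $f\in1+tK[t]$ to its divisor $\dv(f)$ on $\A^1_K$.
\end{itemize}

\begin{thm}[R\"ulling \cite{R}; see also \S\ref{sec:app}]\label{thm:field}
For every field $K$, these operations make $(T^\bullet_m(K))$ a restricted Witt-complex over $K$. The resulting maps $\tau^K\colon\W_m\Omega^n_K\to T^n_m(K)$ are isomorphisms.
\end{thm}

\subsection{Elementary cycles}\label{sec:elem}
Let $A$ be regular. To the two expressions in \eqref{eq:gen} we attach the closed subschemes
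\begin{equation}\label{eq:elem}
\begin{aligned}
&\{\,a_0\cdots a_n\,t^r=1,\quad (y_1,\dots,y_n)=(a_1,\dots,a_n)\,\},\\
&\{\,a_0\cdots a_{n-1}\,t^r=1,\quad (y_1,\dots,y_n)=(t^{-1},a_1,\dots,a_{n-1})\,\}
\end{aligned}
\end{equation}
of $\Spec A\times B_{n+1}$. We call their cycles \emph{elementary}. The $a_i$ need not be units in $A$.

Each of these schemes is isomorphic to an open subscheme of some $\Spec A[t]/(1-at^r)$, so it is flat and quasi-finite over $A$. The first equation makes $t$ and all the $a_i$ invertible on it, so it meets no proper face. That equation also gives $\nu(t)\le0$ whenever $\nu(A)\ge0$, so the modulus condition holds. Thus elementary cycles are closed equidimensional chains. Their base change along a map $f$ of regular rings is obtained by replacing each $a_i$ by $f(a_i)$.

Over a field $K$, the description of the operations shows that $\tau^K$ sends the forms \eqref{eq:gen} to the cycles \eqref{eq:elem}. In particular, $\tau^K$ commutes with field extensions.

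\begin{prop}\label{prop:tau}
Let $R$ and $K$ be as in Theorem~\ref{thm:inj}. There is a unique homomorphism $\tau^R\colon\W_m\Omega^n_R\to T^n_m(R)$ compatible with $\tau^K$. It is injective, and it sends the forms \eqref{eq:gen} to the cycles \eqref{eq:elem}.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:injW} and Theorem~\ref{thm:inj}, we have $\W_m\Omega^n_R\subset\W_m\Omega^n_K$ and $T^n_m(R)\subset T^n_m(K)$. By Lemma~\ref{lem:gen}, the first subgroup is generated by the forms \eqref{eq:gen} with $a_i\in R$. The isomorphism $\tau^K$ sends these to elementary cycles defined over $R$. So it restricts to the required map.
\end{proof}

\subsection{\'Etale push-forward}

\begin{lem}\label{lem:trace}
If $\pi\colon\Spec R'\to\Spec R$ is finite \'etale, then $\pi_*$ maps the image of $\tau^{R'}$ into the image of $\tau^R$.
\end{lem}

\begin{proof}
By \eqref{eq:etale}, it suffices to consider a form $w\cdot\pi^*\omega$ with $w\in\W_m(R')$ and $\omega\in\W_m\Omega^n_R$. Represent $w$ by $f\in1+tR'[t]$, and let $w'\in\W_m(R)$ be the class of its norm $\Nm(f)\in1+tR[t]$. We claim that $\pi_*\tau^{R'}(w\cdot\pi^*\omega)=\tau^R(w'\omega)$. By Theorem~\ref{thm:inj}, we may check this over $K$. There the projection formula for $0$-cycles gives
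\begin{equation}\label{eq:proj}
\pi_*\bigl(\dv(f)\cdot\pi^*\tau^K(\omega)\bigr)=\dv(\Nm(f))\cdot\tau^K(\omega)=\tau^K(w'\omega),
\end{equation}
as required.
\end{proof}

\section{The proof of the main result}\label{sec:proof}

\subsection{Bijectivity}
By Proposition~\ref{prop:tau}, only surjectivity remains. We may assume that $R$ is a domain. As in the proof of Theorem~\ref{thm:inj}, write a given class in $T^n_m(R)$ as $s^*\alpha$, with $\alpha$ a closed chain on $X$. Apply Theorem~\ref{thm:field} and Lemma~\ref{lem:gen} to the function field of $X$, and spread out by Lemma~\ref{lem:cont}. We obtain a dense affine open $U\subset X$ with
\[
\alpha|_U=\gamma+\partial\beta
\]
modulo degenerate chains, where $\gamma$ is an integral combination of elementary cycles over $U$. Shrink $U$ so that $\alpha$ and $\beta$ are equidimensional over it. Proposition~\ref{prop:key} gives
\[
s^*\alpha=\pi_{1*}g_1^*\gamma-\pi_{0*}g_0^*\gamma\quad\text{in }T^n_m(R).
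\]
Each $g_i^*\gamma$ is a combination of elementary cycles over the regular semi-local ring $R_i=\sO(S_i)$, so it lies in the image of $\tau^{R_i}$. By Lemma~\ref{lem:trace}, $s^*\alpha$ lies in the image of $\tau^R$.

\subsection{Naturality}
Let $f\colon R\to R'$ be any map of rings as in Theorem~\ref{thm:main}. The homomorphism $\tau^{R'}\circ f^*\circ(\tau^R)^{-1}$ sends every elementary cycle to its base change. It is the only homomorphism which does so, since elementary cycles generate $T^n_m(R)$. Thus base change of cycles defines a pull-back $T^n_m(R)\to T^n_m(R')$, and $\tau$ is natural for it.

This is also the pull-back used in \cite{KP}. That map is defined on smooth rings by taking inverse images of cycles in good position, and on regular rings by passing to a limit. Elementary cycles are flat over the base and miss the proper faces, so they are in good position for every map. Hence that map too sends them to their base change.

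\subsection{The Witt-complex structure}
The isomorphism $\tau^K$ of restricted Witt-complexes carries $\W_m\Omega^\bullet_R$ onto the subgroup $T^\bullet_m(R)$ of $T^\bullet_m(K)$. So these subgroups are stable under the operations of \S\ref{sec:fields}, and with those operations they form the universal restricted Witt-complex over $R$.

The operations on cycles over $R$ in \cite{KP2} and \cite{KP} are given by the same formulas, and restrict to those of \S\ref{sec:fields} at the generic points. By Theorem~\ref{thm:inj} they agree with ours, and so $\tau^R$ is the map of \cite{KP}. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Appendix: fields of arbitrary characteristic}\label{sec:app}

We prove Theorem~\ref{thm:field}. This is needed only in characteristic $2$, but the argument is uniform. The Witt-complex structure is obtained as in \cite{R}, and the map used for injectivity is the cycle map of R\"ulling and Saito \cite{RS}.

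\subsection{Results on Milnor $K$-theory}
Fix a field $K$, and put $E^n=\bigoplus_xK^M_n(K(x))$, where $x$ runs through the closed points of $\G_{m,K}$. For a complete discretely valued field $L$ and $i\ge1$, let $U^i\subset K^M_*(L)$ be the ideal generated by $1+\mathfrak m_L^i$. We use the following results.
\begin{enumerate}
\item[(a)] For any field $L$, sending a closed point to the norm of the symbol of its coordinates gives an isomorphism $\CH^n(L,n)\simeq K^M_n(L)$ \cite{NS}, \cite{To}.
\item[(b)] The tame symbols give a surjection $\delta\colon K^M_{n+1}(K(t))\to E^n$ with kernel $J=K^M_{n+1}(K)+\{t\}K^M_n(K)$. Also $K^M_{n+1}(K((t)))=J\oplus U^1$. Norms are compatible with tame symbols and with completion. See \cite[Chapter~7]{GS}.
\item[(c)] One has $U^iU^j\subset U^{i+j}$ \cite[Lemma~4.1]{BK}. The norm of a finite extension with ramification index $e$ maps $U^{ei}$ into $U^i$ \cite[Proposition~2]{Ka}, \cite{Mo}.
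\item[(d)] In every characteristic, there is an isomorphism from $\W_m\Omega^n_K$ to the subquotient $U^1/U^{m+1}$ of $K^M_{n+1}(K((t)))$ such that
\begin{align*}
w\,\dlog[b_1]\cdots\dlog[b_n]&\longmapsto\{w,b_1,\dots,b_n\},\\
dw\,\dlog[b_1]\cdots\dlog[b_{n-1}]&\longmapsto\{w,t^{-1},b_1,\dots,b_{n-1}\}
\end{align*}
for $w\in1+tK[t]$ and $b_i\in K^\times$ \cite[Theorem~4.8]{RS}.
\end{enumerate}
Apply (a) over each $K(x)$. It shows that $E^n$ is the group of admissible $0$-cycles modulo the boundaries of curves on which $t$ is constant. So $T^n_m(K)$ is the quotient of $E^n$ by the boundaries of the remaining admissible curves.

\subsection{The Witt-complex structure}
The operations of \S\ref{sec:fields} can also be applied to an admissible curve or, for the product, to a curve and a point. The results meet the faces properly, and they satisfy the required modulus condition by Lemma~\ref{lem:val}(1). The operations commute with $\partial$ up to sign, so they are defined on $T^\bullet_m(K)$.

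For units $a,b_1,\dots,b_n$ of a finite $K$-algebra $L$, let $\langle a;b\rangle_L$ be the push-forward of $[\Spec L]$ along $(t,y)=(a^{-1},b)$, where points with some $y_i=1$ are discarded. By (a), its class obeys the rules for Milnor symbols and norms in the entries $b$. We have
\begin{gather*}
\langle a;b\rangle_L\langle a';b'\rangle_{L'}=\langle aa';b,b'\rangle_{L\otimes_KL'},\qquad d\langle a;b\rangle_L=\langle a;a,b\rangle_L,\\
F_r\langle a;b\rangle_L=\langle a^r;b\rangle_L,\qquad V_r\langle a;b\rangle_L=\langle\eta;b\rangle_{L[\eta]/(\eta^r-a)}.
\end{gather*}
The map $\dv$ is well defined on $\W_m(K)$, because the graph of a nonconstant rational function congruent to $1$ modulo $t^{m+1}$ is admissible. It respects products, $F_r$ and $V_r$. Indeed, these are identities of $0$-cycles, and they can be checked over $\overline K$, where every $f\in1+tK[t]$ is a product of factors $1-at$.

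The displayed formulas give graded commutativity, the Leibniz rule and the identities of \S\ref{sec:Wprop} by substitution, with two exceptions:
\[
dd\langle a;b\rangle_L=\langle a;a,-1,b\rangle_L,\qquad F_rdV_r\langle a;b\rangle_L=\langle a;(-1)^{r-1}a,b\rangle_L .
\]
Here we used $\{a,a\}=\{a,-1\}$ and $\Nm(\eta)=(-1)^{r-1}a$. But a symbol with some $b_i=-1$ vanishes. In characteristic $2$ this is trivial. Otherwise the symbol is killed by $2$, which is a unit in $\W_m(K)$. So we have a restricted Witt-complex, and $\tau^K$ is defined. Note that $\tau^K(\dlog[b])=\langle1;b\rangle_K$.

\subsection{Surjectivity}
The group $E^n$ is generated by the elements $\zeta=\{f_1(x),\dots,f_n(x)\}$ of the groups $K^M_n(K(x))$, where $f_i\in K[t]$ and $f_i(x)\ne0,1$. Such an element is the push-forward of a class in the image of $\tau^{K(x)}$. If $K(x)/K$ is separable, then \eqref{eq:etale} and the computation \eqref{eq:proj} show that $\zeta$ is in the image of $\tau^K$. That computation uses only the Witt-complex structure.

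Otherwise $K$ is infinite. Let $P$ be the minimal polynomial of $x$, and put $M=t^{m+1}f_1\cdots f_n$. Choose $G\in K[t]$ with $PG\equiv1\bmod M$. After adding $tM$ to $G$ if necessary, $G/M$ has nonzero derivative. After adding a general constant multiple of $M$, the polynomial $G$ is then separable. Consider the curve
\[
t\longmapsto(t,\,PG,\,f_1,\dots,f_n)
\]
in $B_{n+2}$ over $K$. It satisfies the modulus condition. At a zero of any $f_i$ we have $PG=1$, so the curve meets the proper faces only where $PG=0$. It is therefore admissible. Up to sign, its boundary is $\zeta$ plus terms lying over the zeros of $G$. These are separable points, so $\zeta$ is in the image of $\tau^K$.

\subsection{Injectivity}
By (b), there is a homomorphism
\[
\varphi\colon E^n\simeq K^M_{n+1}(K(t))/J\longrightarrow K^M_{n+1}(K((t)))/(J+U^{m+1})=U^1/U^{m+1}.
\]
Let $Z$ be an admissible curve on which $t$ is not constant. Let $L$ be its function field, and put $\theta=\{y_1,\dots,y_{n+1}\}\in K^M_{n+1}(L)$. Consider a place of $L$ over $\G_m$. If some $y_i$ takes the value $1$ there, the tame symbol of $\theta$ vanishes. Otherwise the place lies over $Z$, and at most one $y_i$ has a zero or a pole. It follows that $\partial Z=\pm\delta(\Nm_{L/K(t)}\theta)$ in $E^n$.

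At a place $v$ of $L$ over $t=0$, the modulus condition and (c) put $\theta$ in $U^{(m+1)v(t)}$. By (c) again, its norm from the completion $L_v$ to $K((t))$ lies in $U^{m+1}$. Summing over these places gives $\varphi(\partial Z)=0$. So $\varphi$ factors through $T^n_m(K)$.

The forms in (d) generate $\W_m\Omega^n_K$, by Lemma~\ref{lem:gen} and the identity $V_r(\omega\dlog[b])=V_r(\omega)\dlog[b]$. The map $\tau^K$ sends them to $\delta\{w,b_1,\dots,b_n\}$ and $\delta\{w,t^{-1},b_1,\dots,b_{n-1}\}$. Hence $\varphi\circ\tau^K$ is the isomorphism of (d), and $\tau^K$ is injective. \qed

\end{document}
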